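\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\e{\mathrm e}
\def\d{\mathrm d}
\renewcommand{\i}{{\mathrm i}}
\def\RR{\mathcal R}
\def\FF{\mathcal F}
\def\NN{\mathcal N}
\def\th{\vartheta}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{coro}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf On the spectrum of an arbitrarily bent chain graph}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider an infinite chain of unit rings, joined by $\delta$-couplings of strength $\alpha\ne0$, in which each ring is bent by its own angle $\th_j$. For one bent ring, Duclos, Exner and Turek found up to two eigenvalues in each gap of the straight chain. We show that every nontrivial bending, decaying or not, creates spectrum in every gap, and we give an exact formula for the number of states. For $N$ bent rings with generic angles, a finite gap contains between $N+1$ and $2N$ eigenvalues, and all but finitely many gaps contain exactly $N+1$. We also bound sums over these eigenvalues by $\sum\th_j^2$ with optimal constants. For gentle bending we find optimal lower bounds as well, and the asymptotics of all the eigenvalues created by finitely many bends.
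\end{abstract}

\section{Introduction}

Quantum graphs model thin conducting networks, and they are simple enough that the influence of geometry on the spectrum can sometimes be described completely; see \cite{BK} for the general theory. A classical example of such an influence is binding by bending: a curved Dirichlet strip which straightens at infinity has an eigenvalue below its continuous spectrum \cite{DE}. For a periodic structure there is more to ask, because its spectrum has gaps, to which the usual variational argument does not apply.

A model for this question was proposed by Duclos, Exner and Turek \cite{DET}. The graph is a chain of rings of circumference $2\pi$, each touching the next at one point. The Hamiltonian acts as $-\d^2/\d x^2$ on the edges. At each vertex the wave function is continuous and its four outgoing derivatives satisfy
\begin{equation}\label{delta}
\sum_{i=1}^4\psi_i'(0)=\alpha\psi(0),\qquad \alpha\in\R\setminus\{0\}.
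\end{equation}
Ring $j\in\Z$ is \emph{bent by the angle} $\th_j$ if its two contact points divide it into arcs of lengths $\pi\pm\th_j$. We denote the Hamiltonian by $H_\th$, where $\th=(\th_j)_{j\in\Z}$. Our only standing assumption is the usual one that the edge lengths are bounded away from zero,
\begin{equation}\label{stand}
\sup_j|\th_j|<\pi .
\end{equation}
The chain is \emph{asymptotically straight} if $\th_j\to0$ as $|j|\to\infty$.

The case of one bent ring was solved in \cite{DET} with the help of its mirror symmetry. Each finite gap of $H_0$ then contains at most two eigenvalues, which for a small angle lie at distances of order $\th^4$ and $|\th|^{4/3}$ from the edges. The authors expected these effects to persist in much greater generality. Later work dealt with local changes of the coupling, the magnetic field or the ring size in a straight chain \cite{EM1,EM2}, with a bent chain of spheres \cite{EIP}, and with states below the threshold in bent arrays of potential wells \cite{Ex}. The release of degenerate eigenvalues by a change of edge lengths was studied in \cite{EL}, and accumulation at a flat band under a decaying potential in \cite{MP}. Critical Lieb--Thirring bounds in gaps, with unspecified constants, are known for additive perturbations of periodic Schr\"odinger and Jacobi operators \cite{FS}. We know of no earlier count of the gap eigenvalues of the ring chain with more than one bend.

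Our aim is to treat an arbitrary sequence $\th$. The results are as follows.
\begin{itemize}
\item If $\th\ne0$, then $H_\th$ has spectrum in every gap of $H_0$. The essential spectrum is preserved exactly when the chain is asymptotically straight. The number of states in a gap is given by an exact formula (Theorem~\ref{main}). For $N$ generic bends and a finite gap, its optimal bounds are $N+1$ and $2N$ (Corollary~\ref{finite}).
\item The eigenvalues in a gap form two families, one for each edge. Both obey Lieb--Thirring type inequalities with optimal constants, with no smallness assumption on $\th$ (Theorem~\ref{LT}).
\item Let $\Theta(E)$ be the least angle of a single bend producing the eigenvalue $E$. For one of the two families, $\sum\Theta(E)^2\le\sum\th_j^2$ holds in every gap when $\alpha>0$. For $\alpha<0$ we determine exactly in which gaps of positive energy it holds (Theorem~\ref{kink}).
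\item For gentle bending we obtain optimal two-sided bounds (Theorem~\ref{two}). As a consequence, the eigenvalues in any one gap decide whether $\sum\th_j^2$ is finite.
\end{itemize}

Section~\ref{s:straight} collects what we need about the straight chain. In Section~\ref{s:bent} we reduce the problem to a monotone family of Jacobi matrices and count the states. Section~\ref{s:sums} is devoted to eigenvalue sums, and Section~\ref{s:gentle} to gentle bending. The last section compares the chain with a waveguide and says what remains open.

\section{The straight chain}\label{s:straight}

Write $E=k^2$, with $k>0$ for $E>0$, and put
$$
\xi(E)=\cos k\pi+\frac{\alpha}{4k}\sin k\pi .
$$
By \cite[Sec.~2]{DET}, $\sigma(H_0)=\{E:|\xi(E)|\le1\}$. The gaps are $G_0=(-\infty,\lambda_0)$ and the open intervals $G_n$, $n\ge1$, with endpoints $n^2$ and $\lambda_n$. If $\alpha>0$, then $n^2<\lambda_n<(n+1)^2$ for all $n\ge0$. If $\alpha<0$, then $\lambda_0<0$, $\lambda_0<\lambda_1<1$, and $(n-1)^2<\lambda_n<n^2$ for $n\ge2$. The points $n^2$, $n\geq1$, are eigenvalues of infinite multiplicity, so we call them the \emph{flat} edges. The $\lambda_n$ are the \emph{regular} edges.

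Fix $n\ge0$. On $G_n$ we define the decay rate $\kappa=\kappa(E)>0$ by $(-1)^n\xi=\cosh\kappa$, and we set $z=\e^{-\kappa}$. We also abbreviate
$$
c=(-1)^n\cos k\pi,\quad a=\frac{(-1)^n\alpha}{2k\sin k\pi},\quad P=a(1+c),\quad D=\alpha\Big(c-\frac1a\Big).
$$
The following identities hold on $G_n\setminus\{0\}$:
\begin{gather}
2\cosh\kappa=2c+a(1-c^2),\qquad \frac{\alpha^2}{4E}=a^2(1-c^2),\label{id1}\\
2(\cosh\kappa-1)=(1-c)(P-2),\qquad 2(\cosh\kappa+1)=(1+c)\big(2+a(1-c)\big),\label{id2}\\
(a-z)(a-1/z)=a^2-2a\cosh\kappa+1=(1-ac)^2.\label{id3}
\end{gather}
At $E=\lambda_n\neq0$ we have $P=2$, hence
\begin{equation}\label{edge}
a-1=\frac{\alpha^2}{16E}=\tan^2\frac{(k-n)\pi}{2}.
\end{equation}
The relation $(a-1)E=\alpha^2/16$ remains true as a limit if $\lambda_n=0$. As $E\to n^2$ within $G_n$, $n\ge1$, we have $a\to+\infty$ and $\kappa^2\sim a(1-c^2)$, so that
\begin{equation}\label{flatedge}
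(a-1)E\,\kappa^2\to\alpha^2/4 .
\end{equation}

Let $h$ be the Laplacian on the circle $\R/2\pi\Z$ with a $\delta$-interaction of strength $\alpha$ at the point $0$.

\begin{lem}\label{mid}
(i) $D$ has exactly one zero $e_n$ in $G_n$. It is simple, and $D$ changes sign there from plus to minus. For $n\ge1$ we have $e_n>1/4$. Moreover, $\sigma(h)=\{e_0,e_1,\dots\}\cup\{1,4,9,\dots\}$.

(ii) $\xi'\ne0$ at the gap edges. Let $\lambda_n>0$, and let $E$ move from $e_n$ to $\lambda_n$. Then $\kappa$ decreases all the way if $\alpha\ge-2\pi e_n$, and it increases initially if $\alpha<-2\pi e_n$.
\end{lem}
\begin{proof}
(i) We have $D=c\,(\alpha-2k\tan k\pi)$. On $(-\infty,\frac14)$, and on each interval $((n-\frac12)^2,(n+\frac12)^2)$ with $n\geq1$, the function $k\tan k\pi$ has a positive $E$-derivative and takes every real value. So $D$ has one zero in each of these intervals. At the $n$-th zero $a=1/c$ and $(-1)^n\xi=\frac12(c+1/c)>1$, which places it in $G_n$. The even eigenfunctions of $h$ are $\cos k(\pi-x)$ with $D=0$, and the odd ones are $\sin nx$.

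(ii) The entire function $\xi$ is a Kronig--Penney discriminant. It has order $\frac12$ and real zeros, so by the Hadamard product $\log|\xi|$ is strictly concave in each gap and decreasing in $G_0$. This gives the first claim. The second follows from concavity and from
$$
\frac{\d\xi}{\d k}\Big|_{E=e_n}=-\frac{\sin k\pi}{4k^2}\,(2\pi e_n+\alpha),
$$
since $(-1)^n\sin k\pi$ and $\lambda_n-e_n$ both have the sign of $\alpha$.
\end{proof}

\section{The bent chain}\label{s:bent}

\subsection{General considerations}

We identify each ring with $\R/2\pi\Z$ and glue the point $\pi+\th_j$ of ring $j$ to the point $0$ of ring $j-1$. On $\mathcal Q=\bigoplus_jH^1(\R/2\pi\Z)$ we define maps into $\ell^2=\ell^2(\Z)$ by
$$
(\tau_-\psi)_j=\psi_j(\pi+\th_j),\qquad(\tau_+\psi)_j=\psi_{j-1}(0),\qquad\tau=\tau_--\tau_+ .
$$
Let $A_0$ be the direct sum of the free Laplacians on the rings, and let $A=A_0+\alpha\tau_+^*\tau_+=\bigoplus_jh$. Then $H_\th$ is the operator associated with the restriction of the form of $A$ to $\ker\tau$. The advantage of this description is that $A$ does not depend on $\th$.

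Put $t_j=\cos k\th_j$, define the weighted shift $(Wu)_{j+1}=(-1)^nt_ju_j$, and introduce
\begin{equation}\label{J}
J(E)=2(-1)^n\xi-a(1-W^*W)-W-W^*,\qquad B(E)=W-1/a .
\end{equation}
The Jacobi matrix $J$ is analytic in $E$ away from $1,4,9,\dots$, the singularity at $E=0$ being removable. Direct multiplication gives
\begin{equation}\label{JB}
J=a\,\big(B^*B-D^2/\alpha^2\big).
\end{equation}
The signs of the off-diagonal entries of $J$ can be changed at will by a diagonal unitary. Up to such a change, the form of $J$ for $E\in G_n\cup\{\lambda_n\}$ is
\begin{align}
J[u]&=\sum_j\Big(\big(2\cosh\kappa-a(1-t_j^2)\big)|u_j|^2-2t_j\re\bar u_ju_{j+1}\Big)\label{form1}\\
&=\sum_j\Big(|u_{j+1}-t_ju_j|^2+\big(2\cosh\kappa-2-(a-1)(1-t_j^2)\big)|u_j|^2\Big).\label{form2}
\end{align}

We write $X\sim Y$ if the two operators are simultaneously invertible, simultaneously Fredholm, and have kernels of equal dimension. The next lemma is a version of the standard Krein reduction, cf.\ \cite{BGP}, and \cite{EM2} for straight chains. Its block structure is that of the Su--Schrieffer--Heeger model \cite{SSH}.

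\begin{lem}\label{red}
For real $E\notin\sigma(h)$ we have $H_\th-E\sim J(E)$, and the $E$-derivative of $J/D$ is locally bounded below by a positive constant. At the remaining point of $G_n$,
$$
H_\th-e_n\sim\begin{pmatrix}0&B(e_n)^*\\B(e_n)&0\end{pmatrix}.
$$
\end{lem}
\begin{proof}
Eliminating an invertible diagonal block, that is, passing to its Schur complement, preserves $\sim$. We apply this to
$$
\mathbb M=\begin{pmatrix}A_0-E&\tau^*&\tau_+^*\\ \tau&0&0\\ \tau_+&0&-1/\alpha\end{pmatrix}:\ \mathcal Q\oplus\ell^2\oplus\ell^2\to\mathcal Q^*\oplus\ell^2\oplus\ell^2 .
$$
Eliminating the last entry leaves $\big(\begin{smallmatrix}A-E&\tau^*\\ \tau&0\end{smallmatrix}\big)$. By \eqref{stand} there are functions $\chi_j$ on the rings, with uniformly bounded $C^2$ norms, which equal one at $\pi+\th_j$ and vanish near $0$. Hence $\tau$ is onto. The block acting on $(\ker\tau)^\perp\oplus\ell^2$ is therefore invertible, and the upper left entry of its inverse vanishes. Eliminating this block gives $\mathbb M\sim H_\th-E$. If $E\notin\sigma(h)$, we may eliminate $A-E$ instead, which gives $-F(E)$ with $F(E)=\tau(A-E)^{-1}\tau^*$.

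The free Green function on a ring is $-\cos k(\pi-x)/(2k\sin k\pi)$, where $x\in[0,2\pi]$ is the difference of the arguments. Thus for $k\notin\Z$,
$$
\tau_\pm(A_0-E)^{-1}\tau_\pm^*=-ac/\alpha,\qquad\tau_+(A_0-E)^{-1}\tau_-^*=-aW/\alpha ,
$$
and eliminating the first entry of $\mathbb M$ gives
$$
\frac a\alpha\begin{pmatrix}2c-W-W^*&W^*-c\\W-c&D/\alpha\end{pmatrix}.
$$
At $E=e_n$ we have $W-c=B$, and the form of this matrix on $(u,v)$ is a nonzero multiple of $\re\langle Bu,v-u\rangle$. This proves the last claim. If $D\ne0$, we eliminate the lower right entry and obtain $F=J/D$. By continuity this identity also holds at $E=0$.

Finally, $\langle F'(E)u,u\rangle=\|\psi\|^2$ with $\psi=(A-E)^{-1}\tau^*u$. Testing against $\chi_j$ gives $|u_j|=|\langle\psi_j,-\chi_j''-E\chi_j\rangle|\le C\|\psi_j\|$, so $F'\ge C^{-2}$.
\end{proof}

\subsection{The counting function}

Let $n_-$ denote the dimension of the negative spectral subspace, and put $\nu(E)=n_-(J(E))$. We write $I(E)$ for the closed interval with endpoints $e_n$ and $E$.

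\begin{prop}\label{count}
On $G_n\cup\{\lambda_n\}$, the function $\nu$ does not decrease as $E$ moves away from $e_n$, and $\nu(E)\to\nu(\lambda_n)$ as $E\to\lambda_n$. If $E\in G_n\setminus\{e_n\}$ and $I(E)$ does not meet $\sigma_{\rm ess}(H_\th)$, then $\nu(E)$ is finite. It then equals $\dim\ker B(e_n)$ plus the number of eigenvalues of $H_\th$ in the interior of $I(E)$, counted with multiplicity.
\end{prop}
\begin{proof}
Let $\mu_1(E)\le\mu_2(E)\le\dots$ be the min-max values of $J(E)$. They are continuous, and $\nu(E)=\#\{i:\mu_i(E)<0\}$. By Lemmas~\ref{mid} and~\ref{red}, $\mu_i/|D|$ strictly decreases as $E$ moves away from $e_n$. This gives the first two claims.

Near $e_n$ we have $a>0$, and by \eqref{JB} $\mu_i=a(s_i^2-D^2/\alpha^2)$, where the min-max values $s_i$ of $|B|$ are Lipschitz in $E$. If $s_i(e_n)>0$, then $\mu_i>0$ near $e_n$. If $s_i(e_n)=0$, then $\mu_i/|D|\to0$ as $E\to e_n$, because the zero of $D$ is simple. In that case $\mu_i<0$ on both sides of $e_n$. Thus $\mu_i(E)<0$ exactly when either $s_i(e_n)=0$, or $\mu_i$ has a zero, necessarily unique, in the interior of $I(E)$.

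Suppose that $I(E)$ does not meet $\sigma_{\rm ess}(H_\th)$. By Lemma~\ref{red}, $B(e_n)$ and all $J(E')$ with $E'\in I(E)$ are Fredholm. The function $\inf\sigma_{\rm ess}(J(E'))$ is continuous, positive at $e_n$ and never zero, so it stays positive. Hence $\nu(E)<\infty$, and the number of indices with $s_i(e_n)=0$ is $\dim\ker B(e_n)$. For $E'\neq e_n$, the number of indices with $\mu_i(E')=0$ is $\dim\ker J(E')=\dim\ker(H_\th-E')$.
\end{proof}

If the chain is asymptotically straight, $J$ and $B$ are compact perturbations of the corresponding operators for $\th=0$. Lemma~\ref{red} then shows that $\sigma_{\rm ess}(H_\th)$ and $\sigma(H_0)$ agree outside $\{1,4,9,\dots\}$. These points are band edges, so they belong to both sets. For $\th=0$ the operator $B(e_n)$ is invertible. So $B(e_n)$ has index zero, and $e_n$ has multiplicity $2\dim\ker B(e_n)$ as an eigenvalue of $H_\th$.

For such a chain we split the eigenvalues in $G_n$ into two families, with repetitions according to multiplicity. The \emph{regular family} $\RR_n$ consists of those between $e_n$ and $\lambda_n$, and the \emph{flat family} $\FF_n$ of those on the other side of $e_n$. Each family also receives half of the multiplicity of $e_n$. We order each family starting from $e_n$. By Proposition~\ref{count}, $\nu(E)$ is the number of members of the relevant family which precede $E$. The family $\FF_0$ is empty, since $F(E)\ge0$ and hence $\nu(E)=0$ for $E<e_0$.

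\subsection{The number of states in a gap}

Let $k_n^2=\lambda_n$ and define
$$
M_n=\#\{j:\sin n\th_j\ne0\},\qquad w_j=\frac\alpha4\,\frac{\sin k_n\th_j}{k_n},
$$
with $w_j=\alpha\th_j/4$ if $k_n=0$. By \eqref{edge} and \eqref{form2}, $\nu(\lambda_n)=n_-(q_n)$, where
\begin{equation}\label{q}
q_n[u]=\sum_j\Big(|u_{j+1}-\cos(k_n\th_j)\,u_j|^2-w_j^2|u_j|^2\Big).
\end{equation}
We shall repeatedly use the elementary bounds, valid for $\eta>0$,
\begin{equation}\label{eta}
\begin{aligned}
|u_{j+1}-t_ju_j|^2&\le(1+\eta)|u_{j+1}-u_j|^2+(1+\eta^{-1})(1-t_j)^2|u_j|^2,\\
|u_{j+1}-t_ju_j|^2&\ge(1-\eta)|u_{j+1}-u_j|^2-\eta^{-1}(1-t_j)^2|u_j|^2 .
\end{aligned}
\end{equation}

\begin{thm}\label{main}
Let $\alpha\ne0$ and let $\th$ satisfy \eqref{stand}.

(i) If $\th\ne0$, then every gap $G_n$, $n\ge0$, contains spectrum of $H_\th$.

(ii) If the chain is asymptotically straight, then $\sigma_{\rm ess}(H_\th)=\sigma(H_0)$. Otherwise every gap $G_n$ contains essential spectrum of $H_\th$.

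(iii) The spectral subspace of $H_\th$ associated with $G_n$ has dimension
$$
M_n+n_-(q_n).
$$
For an asymptotically straight chain, the two terms are the numbers of members of $\FF_n$ and $\RR_n$.
\end{thm}
\begin{proof}
We first show that $\nu(E)\to M_n$ as $E\to n^2$ in $G_n$, $n\ge1$. In this limit $a\to+\infty$. So \eqref{form1} becomes negative definite on the sequences supported in any fixed finite set of sites with $\sin n\th_j\ne0$. Conversely, let $u$ vanish at all sites with $\sin n\th_j\ne0$. At the other sites $1-t_j^2=\sin^2(k-n)\th_j$. Since $|t_j|\le1$, \eqref{form1} and \eqref{id1} give
$$
J[u]\ge\sum_j\Big(a\big(\sin^2(k-n)\pi-\sin^2(k-n)\th_j\big)-2(1-c)\Big)|u_j|^2 .
$$
By \eqref{stand} the coefficient of $a$ is at least a positive multiple of $(k-n)^2$, while $1-c=O((k-n)^2)$. So $J[u]\ge0$ for $E$ near $n^2$, and $\nu(E)\le M_n$.

Next we show that if $\th\ne0$, then $\nu(E)\ge1$ for some $E\in G_n$. If $M_n\ge1$, this has just been proved. If $M_n=0$, then $n\ne1$, and after a change of signs we may take $t_j=\cos(k_n-n)\th_j$ in \eqref{q}. Here either $0<|k_n-n|<1$, or $n=0$ and $k_0$ is imaginary. In both cases $w_j\ne0$ for every bent ring, and by \eqref{edge} and \eqref{stand}
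$$
(1-t_j)^2=\frac{\tan^2\frac12(k_n-n)\th_j}{\tan^2\frac12(k_n-n)\pi}\,w_j^2\le\varrho\,w_j^2
$$
with $\varrho<1$ independent of $j$. Taking $\eta$ large in \eqref{eta}, we get
$$
q_n[u]\le C\sum_j|u_{j+1}-u_j|^2-C'\sum_jw_j^2|u_j|^2,\qquad C'>0.
$$
This is negative for a wide tent function centred at a bent ring. So $\nu(\lambda_n)\ge1$, and $\nu(E)\ge1$ for $E$ near $\lambda_n$. Proposition~\ref{count} now gives (i).

The first part of (ii) was proved above. If $\th_j\not\to0$, then some sequence of translates $\th_{j_m+\,\cdot}$, with $|j_m|\to\infty$, converges pointwise to a nonzero sequence $\th'$ satisfying \eqref{stand}. For $\th'$ there are $E\in G_n$ and a finitely supported $u$ with $J[u]<0$. For $\th$, infinitely many mutually distant translates of $u$ then make $J[\,\cdot\,]$ negative at the same $E$. Hence $\nu(E)=\infty$, and Proposition~\ref{count} completes the proof of (ii).

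By monotonicity of $\nu$, both sides in (iii) are infinite in this last case. For an asymptotically straight chain, (iii) follows from the limits of $\nu$ at the two edges.
\end{proof}

We say that $\th$ is \emph{generic for} $G_n$ if every bent ring has $w_j\ne0$ and, when $n\ge1$, also $\sin n\th_j\ne0$. This excludes finitely many angles for each gap, and countably many for all gaps together.

\begin{coro}\label{finite}
Let exactly $N\ge1$ rings be bent, at the positions $p_1<\dots<p_N$. Then $n_-(q_n)=n_-(Q_n)$ for the tridiagonal form on $\mathbb C^N$
$$
Q_n[v]=\sum_{i=1}^{N-1}\frac{|v_{i+1}-\cos(k_n\th_{p_i})\,v_i|^2}{p_{i+1}-p_i}-\sum_{i=1}^Nw_{p_i}^2|v_i|^2 .
$$
The gap $G_0$ contains between $1$ and $N$ eigenvalues. If $n\ge1$ and $\th$ is generic for $G_n$, then $G_n$ contains between $N+1$ and $2N$ eigenvalues. For every $\alpha$ and $n$, all values in these ranges occur. The lower value is taken if
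\begin{equation}\label{high}
16\lambda_n\ge\alpha^2\sum_i(p_i-p_1),
\end{equation}
hence in all sufficiently high gaps. It is also taken for fixed $n$ and fixed positions if the angles are small enough.
\end{coro}
\begin{proof}
Minimizing \eqref{q} with $u_{p_i}=v_i$ fixed gives $Q_n[v]$: the minimizer is linear between the bends, and the two tails cost arbitrarily little. This proves the first claim, and $n_-(Q_n)\le N$. The vector with $v_1=1$ and $v_{i+1}=\cos(k_n\th_{p_i})v_i$ shows that $n_-(Q_n)\ge1$ for generic $\th$. Every $\th$ is generic for $G_0$.

Let $N\geq2$ and $v_1=0$. If $\lambda_n>0$, the Schwarz inequality bounds $|v_i|^2$ by $p_i-p_1$ times the first sum in $Q_n[v]$, and $w_j^2\le\alpha^2/(16\lambda_n)$. So \eqref{high} implies $Q_n[v]\ge0$, whence $n_-(Q_n)\le1$. For small angles and any $\lambda_n$, the form is positive on $\{v_1=0\}$ by continuity, with the same conclusion.

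Finally, arrange $N$ small bends in $m$ groups of consecutive rings, $1\le m\le N$. Without the nonnegative terms which couple the groups, $Q_n$ has exactly $m$ negative eigenvalues. These terms tend to zero as the groups are moved apart, so eventually $n_-(Q_n)=m$.
\end{proof}

\begin{coro}\label{infinite}
Let the chain be asymptotically straight, with infinitely many bent rings. Then eigenvalues in $G_n$ accumulate at $n^2$ for each $n\ge1$, however fast $\th_j$ decays. For each $n\ge0$, the family $\RR_n$ is finite if $\limsup_{|j|\to\infty}|j\th_j|<2/|\alpha|$, and infinite if $\liminf_{j\to\infty}|j\th_j|>2/|\alpha|$.
\end{coro}
\begin{proof}
The first claim holds because $M_n=\infty$. By \eqref{eta}, on sequences supported far enough from the origin, $q_n$ lies between the two forms
$$
(1\pm\eta)\sum_j|u_{j+1}-u_j|^2-(1\mp\eta)\frac{\alpha^2}{16}\sum_j\th_j^2|u_j|^2 .
$$
It remains to use Hardy's inequality $\sum_{j\ge0}|u_{j+1}-u_j|^2\ge\frac14\sum_{j\ge1}j^{-2}|u_j|^2$ for $u_0=0$. By scaling, its constant is optimal on every tail of the half-line.
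\end{proof}

\section{Eigenvalue sums}\label{s:sums}

We now ask how far from the edges the eigenvalues can be. In this section $\|\th\|^2=\sum_j\th_j^2<\infty$. Let $S$ be the shift and put $J^0=2\cosh\kappa-S-S^*$. Then $(J^0)^{-1}=Z/(2\sinh\kappa)$, where $Z_{ij}=z^{|i-j|}$.

\subsection{Two auxiliary results}

Bending changes the off-diagonal entries of $J$, so it is not a perturbation of definite sign. As in \cite{HS}, we estimate it bond by bond, but we do so in a way that loses nothing for a single bend.

\begin{lem}\label{comp}
Let $E\ne0$ lie strictly between $e_n$ and $\lambda_n$ (regular case), or strictly between $e_n$ and $n^2$ with $n\ge1$ (flat case). Put $\zeta=1+a(1-c)$ in the regular case and $\zeta=P-1$ in the flat case, and let
$$
g=2(\zeta-\cosh\kappa),\qquad\sigma_j=\frac{\big|1-|t_j|\big|}{1+|t_j|}.
$$
Then $\nu(E)$ is at most the maximal dimension of a space of sequences $f$, finitely supported in $\{j:\sigma_j\ne0\}$, whose nonzero elements satisfy
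\begin{equation}\label{BS}
\frac{|g|}{2\sinh\kappa}\langle Zf,f\rangle>\sum_j\frac{|f_j|^2}{\sigma_j}.
\end{equation}
\end{lem}
\begin{proof}
We may take $t_j\ge0$. We have $\zeta-a=1-ac$ in the regular case and $\zeta-a=ac-1$ in the flat case. We claim that $\zeta-a$ and $2\zeta-a(1+t_j)$ both have the sign of $E$. Recall that $ac-1=aD/\alpha$, and use \eqref{id2} and Lemma~\ref{mid}.
\begin{itemize}
\item If $E>0$, then $|c|<1$, $P>2$ and $a>1$. The sign of $D$ gives $\zeta>a$ in both cases, and $t_j\le1$.
\item If $E<0$ and $n=0$, then $\alpha<0$, $c>1$, $a>0$ and $ac>1$. So $\zeta<a$, and $t_j\ge1$.
\item If $E<0$ and $n=1$, then $c<-1$, $P>2$ and $a<0$. So $ac=P-a>1$ and $\zeta<a$. The second identity in \eqref{id2} gives $\zeta<-1$. As $t_j<-c$, we get $a(1+t_j)>\zeta-1>2\zeta$.
\end{itemize}
Consequently $b_j=(1-t_j)/(2\zeta-a(1+t_j))$ is a bounded nonnegative sequence. For $x,y\in\mathbb C$,
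$$
b_j|\zeta x-y|^2-a(1-t_j^2)|x|^2+2(1-t_j)\re\bar xy=b_j\big|y-(a(1+t_j)-\zeta)x\big|^2\ge0 .
$$
Summing over the bonds gives $J\ge J^0-T^*bT$, where $(Tu)_j=\zeta u_j-u_{j+1}$. By the Birman--Schwinger principle, $\nu(E)$ is at most the maximal dimension of a space of finitely supported $f$ on $\{j:b_j>0\}$ for which
$$
\langle T(J^0)^{-1}T^*f,f\rangle>\sum_j|f_j|^2/b_j .
$$
Now $T^*T=\zeta J^0+1+\zeta^2-2\zeta\cosh\kappa$, and the scalar part equals $(\zeta-a)g$ by \eqref{id3}. Therefore
$$
T(J^0)^{-1}T^*=\zeta+(\zeta-a)g\,(J^0)^{-1},\qquad\text{while}\qquad\frac1{b_j}=\zeta+\frac{|\zeta-a|}{\sigma_j}.
$$
The last inequality thus implies \eqref{BS}.
\end{proof}

For $0<z<1$ and $0<s\le1$, let $L(z,s)$ be the positive operator with diagonal entries $\th_j^2$ and off-diagonal entries $s|\th_i\th_j|z^{|i-j|}$. Let $\ell_1(z,s)\ge\ell_2(z,s)\ge\dots$ be its eigenvalues. The following averaging argument is due to Hundertmark, Lieb and Thomas \cite{HLT}; we only add the parameter $s$.

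\begin{lem}\label{HLT}
If $z_1\le\dots\le z_m$ and $s_1\le\dots\le s_m$, then $\sum_{i=1}^m\ell_i(z_i,s_i)\le\|\th\|^2$.
\end{lem}
\begin{proof}
For $z',s'\in(0,1]$, the numbers $s'z'^{|j|}$, $j\ne0$, are Fourier coefficients of a probability measure on the circle. It is a convex combination of a Poisson kernel (a point mass if $z'=1$) and the uniform measure. So $L(zz',ss')$ is an average of conjugates of $L(z,s)$ by the unitaries $\mathrm{diag}(\e^{\i jp})$. The sum of the $m$ largest eigenvalues is convex, hence nondecreasing in $z$ and in $s$. By induction on $m$,
$$
\sum_{i\le m}\ell_i(z_i,s_i)\le\sum_{i\le m}\ell_i(z_m,s_m)\le\operatorname{tr}L(z_m,s_m)=\|\th\|^2 .\qedhere
$$
\end{proof}

\subsection{Bounds valid in all gaps}

Near an edge, $\kappa$ is asymptotically proportional to the square root of the distance from it. The next theorem therefore bounds the moments of order $\frac12$ at a regular edge and of order $\frac32$ at a flat edge.

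\begin{thm}\label{LT}
For every $\alpha\ne0$, every $n$ and every $\th\in\ell^2$,
$$
\sum_{E\in\RR_n}\big(1-\e^{-2\kappa(E)}\big)\le\frac{\alpha^2}{\pi^2}\,\|\th\|^2,\qquad
\sum_{E\in\FF_n}\kappa(E)^3\le\frac{\alpha^2}{8}\,\|\th\|^2 .
$$
For each $\alpha$, the first constant is the smallest one valid for all $n$. The second is the smallest possible for each $n\ge1$ separately.
\end{thm}
\begin{proof}
We show that in both cases of Lemma~\ref{comp},
\begin{equation}\label{Psi}
\nu(E)\le\#\{i:\ell_i(z,1)>\Psi(z)\},
\end{equation}
with $\Psi=\pi^2(1-z^2)/\alpha^2$ in the regular case and $\Psi=8\kappa^3/\alpha^2$ in the flat case.

In the regular case, \eqref{id1} and \eqref{id2} give
\begin{equation}\label{g}
g=(1-c)\big(2+a(1-c)\big)=2\,\frac{1-c}{1+c}(\cosh\kappa+1)=\frac{\alpha^2}{4E}\,\frac{(1+z)^2}{zP^2}.
\end{equation}
We claim that $P\ge1+z$. If $c<1$, then $P>2$. Otherwise $n=0$ and $E<0$, so $1<P<2$, and $ac>1$ gives $c(P-1)>1$. Then
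$$
z+z^{-1}-2=(c-1)(2-P)>(P-1)+(P-1)^{-1}-2,
$$
whence $z<P-1$. Thus $|g|\le\alpha^2/(4|E|z)$ in either case.

We also have $\sigma_j\le4|E|\th_j^2/\pi^2$. For $E>0$ this holds because $\sigma_j=\tan^2x$ with $x=\frac12\mathrm{dist}(k\th_j,\pi\Z)\le\pi/4$, so that $\tan x\le4x/\pi$. For $E<0$ it holds because $\sigma_j=\tanh^2(|k|\th_j/2)$. Hence \eqref{BS} implies $\langle Zf,f\rangle>\Psi\sum|f_j|^2/\th_j^2$, which gives \eqref{Psi}.

In the flat case $g=(1+c)(P-2)>0$, and we use
$$
\frac1{\sigma_j}\ge\cot^2\frac{k\th_j}2\ge\frac4{E\th_j^2}-1,\qquad 1\le2(\cosh\kappa+1)(J^0)^{-1}.
$$
Since $g+2(\cosh\kappa+1)=2P$, \eqref{BS} implies
$$
\langle Zf,f\rangle>\frac{4\sinh\kappa}{PE}\sum_j\frac{|f_j|^2}{\th_j^2}.
$$
As $P<2a$, \eqref{id2} gives $\cosh\kappa-1\le a(1-c)$, so $PE(\cosh\kappa-1)\le\alpha^2/4$ by \eqref{id1}. The factor in front of the sum is therefore at least $16\alpha^{-2}\sinh\kappa\,(\cosh\kappa-1)\ge8\kappa^3/\alpha^2$. This proves \eqref{Psi} in the flat case.

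Let $E_1,\dots,E_m$ be the first members of the family, and put $z_i=z(E_i)$. Applying \eqref{Psi} just beyond $E_i$ gives $\ell_i(z_i,1)\ge\Psi(z_i)$. The $z_i$ need not be ordered, so we put $\tilde z_i=\min_{i\le l\le m}z_l$. If this minimum is attained at $l$, then
$$
\ell_i(\tilde z_i,1)\ge\ell_l(z_l,1)\ge\Psi(z_l)\ge\Psi(z_i),
$$
because $\Psi$ is decreasing. Lemma~\ref{HLT} yields $\sum_i\Psi(z_i)\le\|\th\|^2$, which proves both inequalities.

To see that the first constant is optimal, bend ring $0$ alone by $\th_0=\pi/(2\sqrt{e_n})$, $n\ge1$. At $E=e_n$ we have $t_0=0$. The sequence equal to $((-1)^nc)^{-j}$ for $j\le0$ and to zero for $j>0$ lies in $\ker B(e_n)$, so $e_n\in\RR_n$. There $z=c$, and
$$
\frac{1-z^2}{\th_0^2}=\frac{\alpha^2}{\alpha^2+4e_n}\,\frac{4e_n}{\pi^2}\to\frac{\alpha^2}{\pi^2}\qquad(n\to\infty).
$$
The second constant is approached by one small bend, as shown in \eqref{kappas} below.
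\end{proof}

\subsection{Comparison with a single bend}

For positive $E\in G_n$ we define $\Theta(E)\in(0,\pi/(2k)]$ by
\begin{equation}\label{Theta}
\cos^2k\Theta=\frac{a-1/z}{a-z}.
\end{equation}
The right side lies in $[0,1)$ by \eqref{id3}, since $a>1$. If only ring $0$ is bent, a decaying solution of $Ju=0$ is proportional to $u_j=z^{-j}$ for $j\le0$ and $u_j=t_0z^j$ for $j\ge1$. The equation at $j=0$ then reads $t_0^2=\cos^2k\Theta$, which is the spectral condition of \cite{DET}. So $\Theta(E)$, when smaller than $\pi$, is the least angle of a single bend which has $E$ as an eigenvalue.

The best one could hope for is that several bends never produce given eigenvalues at a smaller cost $\sum\th_j^2$ than isolated bends do. For the regular family at positive energy we can say exactly when this is true.

\begin{thm}\label{kink}
Let $\lambda_n>0$. The inequality
\begin{equation}\label{opt}
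\sum_{E\in\RR_n}\Theta(E)^2\le\sum_j\th_j^2
\end{equation}
holds for all $\th\in\ell^2$ if and only if $\alpha\ge-2\pi e_n$. In particular it holds in every gap if $\alpha>0$, and in all but finitely many if $\alpha<0$. It is an equality for a single bend by an angle not exceeding $\pi/(2\sqrt{e_n})$.
\end{thm}
\begin{proof}
A single bend has at most one eigenvalue in $\RR_n$. The function $\Theta$ is continuous, equals $\pi/(2\sqrt{e_n})$ at $e_n$, and tends to zero at $\lambda_n$. This proves the last claim. It also shows, for $n\ge1$, that $\Theta$ strictly decreases as $E$ moves from $e_n$ to $\lambda_n$.

\emph{Sufficiency.} In the regular case $\zeta=a+\sqrt{(a-z)(a-1/z)}$, so $\cos k\Theta=(\zeta-1/z)/(\zeta-z)$. With $x_0=k\Theta/2\le\pi/4$, \eqref{g} gives
\begin{equation}\label{x0}
\tan^2x_0=\frac{2\sinh\kappa}{g}=\frac{1+c}{1-c}\tanh\frac\kappa2 .
\end{equation}
The Taylor coefficients of $\cot^2x-x^{-2}$ at $x^2,x^4,\dots$ are positive. So $\cot^2x$ is a convex function of $x^{-2}$ for $0<x\le\pi/4$, and it lies above its tangent at $x_0$:
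$$
\tan^2x_0\,\cot^2x\ge1+\frac1s\Big(\frac{x_0^2}{x^2}-1\Big),\qquad s=\frac{\sin2x_0}{2x_0}.
$$
Take $x=k|\th_j|/2$. If $x\le\pi/4$, then $1/\sigma_j=\cot^2x$. If $x>\pi/4$, then $1/\sigma_j\ge1$, and the right side is smaller than its value at $\pi/4$. In both cases
$$
\frac{\tan^2x_0}{\sigma_j}\ge1+\frac1s\Big(\frac{\Theta^2}{\th_j^2}-1\Big).
$$
So \eqref{BS} implies $s\langle Zf,f\rangle+(1-s)\|f\|^2>\Theta^2\sum|f_j|^2/\th_j^2$. It follows that the $i$-th member $E_i$ of $\RR_n$ satisfies $\ell_i(z(E_i),s(E_i))\ge\Theta(E_i)^2$.

As $E$ moves from $e_n$ to $\lambda_n$, $c$ decreases, and so does $\kappa$ by Lemma~\ref{mid}. By \eqref{x0}, $x_0$ decreases as well. Thus both $z$ and $s$ increase, and Lemma~\ref{HLT} gives \eqref{opt}.

\emph{Necessity.} Let $\alpha<-2\pi e_n$, so that $n\ge1$. By Lemma~\ref{mid} there is a point between $e_n$ and $\lambda_n$ near which $\Theta$ is a local coordinate and $\d z/\d\Theta>0$. Let $\theta$ be the value of $\Theta$ at this point, and bend the rings $0$ and $d\geq2$ by $\theta$. Put $t=\cos k\theta$ and $y=\cos k\Theta$. For $0<j\le d$, the solution of $Ju=0$ which decays to the left is proportional to
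$$
(t^2-y^2)z^{-j}+(1-t^2)y^2z^j .
$$
It also decays to the right exactly when $\big(z+(a-z)(t^2-y^2)\big)u_d=u_{d-1}$, that is, when
$$
t^2-y^2=\pm z^d(1-t^2)\,y .
$$
The left side equals $\sin k(\Theta-\theta)\sin k(\Theta+\theta)$. In the variable $x=\Theta-\theta$, the condition therefore reads $x=\pm\phi(x)z(x)^d$, where $\phi$ is smooth and positive near $0$ and independent of $d$. For large $d$ there are small solutions $x_-<0<x_+$, and $\phi z^d$ is increasing near $0$. Hence $x_+>|x_-|$, and $(\theta+x_+)^2+(\theta+x_-)^2>2\theta^2$. This contradicts \eqref{opt}.
\end{proof}

\begin{rem}
Let $n\ge1$ and suppose that \eqref{opt} holds. Then for any weight $\varphi\ge0$, the best constant in $\sum_{\RR_n}\varphi(E)\le C\|\th\|^2$ is the one for a single bend, $C=\sup\varphi/\Theta^2$. This determines the optimal constants for all the moments $\sum_{\RR_n}|E-\lambda_n|^p$, $p\ge\frac12$.
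\end{rem}

\section{More on gentle bending}\label{s:gentle}

When $\|\th\|_\infty=\sup_j|\th_j|$ is small, each family is described by a model on the line which is the same for all gaps. For an asymptotically straight chain write $\ell_i(\kappa)=\ell_i(\e^{-\kappa},1)$, and define
\begin{equation}\label{N}
\NN(\kappa,\beta)=\#\{i:\beta\ell_i(\kappa)>2\kappa\}=n_-\Big(J^0-\beta\,\frac{\sinh\kappa}\kappa\,\th^2\Big).
\end{equation}
The two expressions agree by the Birman--Schwinger principle. They also count the eigenvalues of $-\d^2/\d x^2-\beta\sum_j\th_j^2\,\delta(x-j)$ below $-\kappa^2$.

\begin{prop}\label{model}
Put $\beta=\alpha^2/16$ for the family $\RR_n$, and $\beta=\alpha^2/(4\kappa^2)$ for $\FF_n$, $n\ge1$. For each $n$ and $\eta\in(0,1)$ there is $\delta>0$ with the following property. If the chain is asymptotically straight and $\|\th\|_\infty\le\delta$, then for all $\kappa>0$
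$$
\NN(\kappa,(1-\eta)\beta)\le\#\{E\text{ in the family}:\kappa(E)>\kappa\}\le\NN(\kappa,(1+\eta)\beta).
$$
\end{prop}
\begin{proof}
For $0<\kappa\le\kappa_0$ with $\kappa_0$ small, let $E(\kappa)$ be the energy near the relevant edge with decay rate $\kappa$. We have $(1-t_j)^2=O(\th_j^4)$. By \eqref{edge} and \eqref{flatedge},
$$
(a-1)(1-t_j^2)=\beta\th_j^2\,(1+o(1))
$$
uniformly in $j$ as $\kappa_0,\delta\to0$. By \eqref{form2} and \eqref{eta}, $J$ therefore lies between the forms $(1\pm\eta')J^0-(1\mp\eta')\beta\th^2$, where $\eta'$ is as small as we wish. In view of \eqref{N}, $\nu(E(\kappa))$ satisfies the asserted bounds for $\kappa\le\kappa_0$.

Now decrease $\delta$ until $\NN(\kappa,2\beta)=0$ for all $\kappa\ge\kappa_0$. This is possible because $\ell_1(\kappa)\le\delta^2\coth(\kappa/2)$. Then $\nu(E(\kappa_0))=0$, so the whole family lies between $E(\kappa_0)$ and the edge. The claim follows.
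\end{proof}

\subsection{Finitely many small bends}

Let $\th=\varepsilon\theta$, where $\theta$ is fixed and nonzero exactly at $p_1<\dots<p_N$. Let $0<\omega_1\le\dots\le\omega_{N-1}$ be the nonzero eigenvalues of the form $\sum_i|v_{i+1}-v_i|^2/(p_{i+1}-p_i)$ relative to $\sum_i\theta_{p_i}^2|v_i|^2$. They are the squared frequencies of a free string with masses $\theta_j^2$ at the bends.

\begin{thm}\label{weak}
For small $\varepsilon\ne0$, the family $\RR_n$ has one member, and as $\varepsilon\to0$
$$
|E-\lambda_n|\sim\frac{\alpha^4\|\th\|^4}{2^{11}|\xi'(\lambda_n)|}.
$$
For $n\ge1$, the family $\FF_n$ has $N$ members, and with the real cube root
$$
E_1-n^2\sim\frac{n^2}\pi\,\alpha^{1/3}\|\th\|^{4/3},\qquad E_{i+1}-n^2\sim\frac{n^2\alpha}{\pi\omega_i}\,\varepsilon^2\quad(1\le i<N).
$$
\end{thm}
\begin{proof}
The numbers of members are given by Theorem~\ref{main} and Corollary~\ref{finite}. By Proposition~\ref{model}, the decay rate $\kappa_i$ of the $i$-th member tends to zero and satisfies $\beta\ell_i(\kappa_i)\sim2\kappa_i$.

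As $\kappa\to0$, we have $\ell_1(\kappa)\sim\|\th\|^2$. The form of the inverse of the matrix $(2\kappa)^{-1}\e^{-\kappa|p_i-p_l|}$ is the minimum of $\int(|u'|^2+\kappa^2|u|^2)\,\d x$ subject to $u(p_i)=v_i$. It converges to the form of the string, so $\ell_{i+1}(\kappa)\sim2\kappa\varepsilon^2/\omega_i$. Hence
\begin{equation}\label{kappas}
\RR_n:\ \kappa_1\sim\frac{\alpha^2}{32}\|\th\|^2;\qquad
\FF_n:\ \kappa_1^3\sim\frac{\alpha^2}8\|\th\|^2,\quad\kappa_{i+1}^2\sim\frac{\alpha^2\varepsilon^2}{4\omega_i}.
\end{equation}
Finally, $\kappa^2\sim2|\xi'(\lambda)||E-\lambda|$ near an edge $\lambda$, and $|\xi'(n^2)|=\pi|\alpha|/(8n^2)$.
\end{proof}

For $N=1$ the exponents $4$ and $\frac43$ are those of \cite[Sec.~5]{DET}. The constants differ from those printed in its arXiv version: the coefficient of $\th^4$ is larger by a factor $\pi$, and $\alpha/8$ replaces $\alpha/4$ under the cube root. The eigenvalues of order $\varepsilon^2$ have no counterpart for one bend.

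\subsection{Two-sided bounds}

The case $\gamma=0$ of the next lemma is the reverse Lieb--Thirring inequality of Glaser, Grosse and Martin \cite{GGM} and Schmincke \cite{Sch}. The flat edge requires a version with an energy-dependent coupling. We prove both by a trace formula.

\begin{lem}\label{rev}
Let $\th_j\to0$, $\beta>0$ and $\gamma\in\{0,2\}$. Then
$$
(1+\gamma)\int_0^\infty\kappa^\gamma\,\NN(\kappa,\beta\kappa^{-\gamma})\,\d\kappa\ge\frac{(1+\gamma)\beta}{2(2+\gamma)}\,\|\th\|^2 .
$$
The constant is optimal under any restriction $\|\th\|_\infty\le\delta$.
\end{lem}
\begin{proof}
Since $\NN$ is monotone in each $\th_j^2$, we may assume that $\th$ has finite support. Put
$$
\Delta(\kappa)=\det\big(1-\tfrac12\beta\kappa^{-1-\gamma}L(\e^{-\kappa},1)\big),\qquad\varphi=\frac\pi{2+\gamma}.
$$
Let $u$ be the solution of $-u''+\kappa^2u=\beta\kappa^{-\gamma}\sum_j\th_j^2\delta(x-j)u$ which equals $\e^{\kappa x}$ far to the left. By the Jost--Pais formula \cite{JP}, $\Delta$ is the coefficient of $\e^{\kappa x}$ in $u$ far to the right.

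We claim that $\Delta\ne0$ for $0<\arg\kappa\le\varphi$. At a zero with $\re\kappa>0$ we would have $u\in H^1(\R)$, and $\kappa^\gamma\|u'\|^2+\kappa^{2+\gamma}\|u\|^2$ would be real. Its imaginary part is positive in this sector. For $\gamma=0$ and imaginary $\kappa$, constancy of the Wronskian gives $|\Delta|\ge1$.

We choose the branch of $\log\Delta$ in the sector which vanishes at infinity. Then
$$
\log\Delta=-\tfrac12\beta\|\th\|^2\kappa^{-1-\gamma}+O(|\kappa|^{-2-2\gamma}),
$$
and its singularities at $0$ and at the positive zeros are at most logarithmic. For $\kappa>0$, the matrix $\kappa^{-1-\gamma}L$ has a negative definite derivative on the support of $\th$. So the order of each positive zero equals the jump of $\NN$ there, and $\im\log\Delta(\kappa+\i0)=\pi\NN(\kappa,\beta\kappa^{-\gamma})$. Integrating $\kappa^\gamma\log\Delta$ around the sector, we obtain
\begin{multline*}
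\pi\int_0^\infty\kappa^\gamma\NN(\kappa,\beta\kappa^{-\gamma})\,\d\kappa\\
=\frac{\varphi\beta}2\|\th\|^2-\int_0^\infty r^\gamma\im\big(\e^{-\i\varphi}\log\Delta(r\e^{\i\varphi})\big)\,\d r .
\end{multline*}
It remains to show that the last integrand is nonpositive. For $\gamma=0$ it equals $-\log|\Delta|\le0$.

For $\gamma=2$, both $\kappa^2$ and $\kappa^{-2}$ are imaginary on the ray. So $\re\bar uu'$ is continuous, with derivative $|u'|^2$, and therefore positive. Write $u'/u=X+\i Y$. Then $X$ is positive and continuous, $X'=Y^2-X^2$ between the integers, and $X+\i Y\to\kappa$ exponentially at $\pm\infty$. Since $(\log X)'=(Y^2-X^2)/X\ge2(Y-X)$, we get $\int_\R(Y-X)\,\d x\le0$. Moreover,
$$
\log\Delta=\int_\R(X+\i Y-\kappa)\,\d x .
$$
Indeed, both sides have the same exponential, are continuous in $\beta$, and vanish at $\beta=0$. As $\re\kappa=\im\kappa$, it follows that $\im\log\Delta\le\re\log\Delta$, which is the required sign.

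For optimality, take $\th_j=\varepsilon$ on $m$ consecutive rings and zero elsewhere. Put
$$
U(\kappa)=\beta\varepsilon^2\kappa^{-1-\gamma}\sinh\kappa-2(\cosh\kappa-1).
$$
By \eqref{N}, $\NN=0$ where $U\le0$. Where $U>0$, Neumann bracketing gives $\NN\le1+mq/\pi$, with $q\in[0,\pi]$ defined by $4\sin^2(q/2)=\min(U,4)$. Let $m\to\infty$, substitute $\kappa=(\beta\varepsilon^2)^{1/(2+\gamma)}r$, and let $\varepsilon\to0$. By dominated convergence, using $q\le\frac\pi2\sqrt U$, the left side of the lemma divided by $\|\th\|^2$ has upper limit at most
$$
\frac{(1+\gamma)\beta}\pi\int_0^1r^\gamma\sqrt{r^{-\gamma}-r^2}\,\d r=\frac{(1+\gamma)\beta}{2(2+\gamma)} .\qedhere
$$
\end{proof}

\begin{thm}\label{two}
Fix $\alpha$ and $n$, with $n\ge1$ in the statements about $\FF_n$. Uniformly over nonzero $\th\in\ell^2$, as $\|\th\|_\infty\to0$,
\begin{gather*}
\frac{\alpha^2}{64}-o(1)\le\frac1{\|\th\|^2}\sum_{E\in\RR_n}\kappa(E)\le\frac{\alpha^2}{32}+o(1),\\
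\frac{3\alpha^2}{32}-o(1)\le\frac1{\|\th\|^2}\sum_{E\in\FF_n}\kappa(E)^3\le\frac{\alpha^2}8 .
\end{gather*}
All four constants are optimal. Moreover, for any asymptotically straight chain the following three conditions are equivalent:
$$
\sum_j\th_j^2<\infty,\qquad\sum_{E\in\RR_n}|E-\lambda_n|^{1/2}<\infty,\qquad\sum_{E\in\FF_n}|E-n^2|^{3/2}<\infty .
$$
\end{thm}
\begin{proof}
The sum of $\kappa(E)^{1+\gamma}$ over a family is the integral of $(1+\gamma)\kappa^\gamma$ against the counting function of Proposition~\ref{model}. So the lower bounds and their optimality follow from Lemma~\ref{rev}. Lemma~\ref{HLT}, applied to the solutions of $\beta\ell_i(\kappa)=2\kappa$, gives $\int_0^\infty\NN(\kappa,\beta)\,\d\kappa\le\frac12\beta\|\th\|^2$, and hence the first upper bound. The second is contained in Theorem~\ref{LT}. Both are approached by one small bend, by \eqref{kappas}.

Straightening finitely many rings changes $J(E)$ by an operator of bounded rank. It therefore changes $\nu$ by a bounded amount, and does not affect the convergence of any of the three series. So we may assume that $\|\th\|_\infty$ is small. The equivalence then follows from the bounds just proved, since the lower ones remain valid when $\|\th\|=\infty$.
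\end{proof}

\section{Concluding remarks}

The analogy with waveguides pointed out in \cite{DET} extends to arbitrary bending. At every regular edge, a gently bent chain behaves like a particle on a line in the potential $-\frac1{16}\alpha^2\th^2$, much as a thin strip is governed by minus one quarter of its squared curvature \cite{DE}. The flat edges have no such counterpart. There each generic bend, however small, releases one state from the infinitely degenerate eigenvalue. This explains why $N+1$ eigenvalues, rather than $2N$, is the rule in high gaps.

Some questions are left open. For $\alpha<0$, Theorem~\ref{kink} does not cover the at most two gaps with $\lambda_n\le0$, although Theorems~\ref{main} and~\ref{LT} do. The lower bounds of Theorem~\ref{two} are established only for gentle bending. Finally, we have not studied the resonances of a chain with several bends, nor the spectral type inside the bands when $\th$ decays slowly.

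\begin{thebibliography}{99}
\bibitem{BK} G.~Berkolaiko, P.~Kuchment, \emph{Introduction to Quantum Graphs}, AMS, Providence, 2013.
\bibitem{BGP} J.~Br\"uning, V.~Geyler, K.~Pankrashkin, Spectra of self-adjoint extensions and applications to solvable Schr\"odinger operators, \emph{Rev. Math. Phys.} \textbf{20} (2008), 1--70.
\bibitem{DE} P.~Duclos, P.~Exner, Curvature-induced bound states in quantum waveguides in two and three dimensions, \emph{Rev. Math. Phys.} \textbf{7} (1995), 73--102.
\bibitem{DET} P.~Duclos, P.~Exner, O.~Turek, On the spectrum of a bent chain graph, \emph{J. Phys. A} \textbf{41} (2008), 415206; arXiv:0807.1419.
\bibitem{EIP} D.A.~Eremin, D.A.~Ivanov, I.Yu.~Popov, Electron energy spectrum for a bent chain of nanospheres, \emph{Eur. Phys. J. B} \textbf{87} (2014), 181.
\bibitem{Ex} P.~Exner, Geometry effects in quantum dot families, arXiv:2305.12748.
\bibitem{EL} P.~Exner, J.~Lipovsk\'y, Resonances from perturbations of quantum graphs with rationally related edges, arXiv:0912.3936.
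\bibitem{EM1} P.~Exner, S.~Manko, Spectra of magnetic chain graphs: coupling constant perturbations, arXiv:1412.6089.
\bibitem{EM2} P.~Exner, S.~Manko, Spectral properties of magnetic chain graphs, arXiv:1507.00608.
\bibitem{FS} R.L.~Frank, B.~Simon, Critical Lieb--Thirring bounds in gaps and the generalized Nevai conjecture for finite gap Jacobi matrices, \emph{Duke Math. J.} \textbf{157} (2011), 461--493.
\bibitem{GGM} V.~Glaser, H.~Grosse, A.~Martin, Bounds on the number of eigenvalues of the Schr\"odinger operator, \emph{Commun. Math. Phys.} \textbf{59} (1978), 197--212.
\bibitem{HLT} D.~Hundertmark, E.H.~Lieb, L.E.~Thomas, A sharp bound for an eigenvalue moment of the one-dimensional Schr\"odinger operator, \emph{Adv. Theor. Math. Phys.} \textbf{2} (1998), 719--731.
\bibitem{HS} D.~Hundertmark, B.~Simon, Lieb--Thirring inequalities for Jacobi matrices, \emph{J. Approx. Theory} \textbf{118} (2002), 106--130.
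\bibitem{JP} R.~Jost, A.~Pais, On the scattering of a particle by a static potential, \emph{Phys. Rev.} \textbf{82} (1951), 840--851.
\bibitem{MP} P.~Miranda, D.~Parra, Eigenvalue asymptotics near a flat band in presence of a slowly decaying potential, arXiv:2411.01335.
\bibitem{Sch} U.-W.~Schmincke, On Schr\"odinger's factorization method for Sturm--Liouville operators, \emph{Proc. Roy. Soc. Edinburgh A} \textbf{80} (1978), 67--84.
\bibitem{SSH} W.P.~Su, J.R.~Schrieffer, A.J.~Heeger, Solitons in polyacetylene, \emph{Phys. Rev. Lett.} \textbf{42} (1979), 1698--1701.
\end{thebibliography}

\end{document}
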